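# The growth rate of the Blackwell threshold in perfect-information stochastic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B(n,W,M)$ be the largest value of $(1-\alpha_{\sf Bw})^{-1}$, where $\alpha_{\sf Bw}$ is the Blackwell threshold, over perfect-information stochastic games with $n$ states, integer rewards bounded by $W$, and transition probabilities with denominator $M$. Allamigeon, Gaubert, Grand-Clément and Katz placed $B/(WM^{n-1})$ between $1$ and roughly $2^n$, and asked whether the larger value is attained. We show that it is not: the ratio is at most $30n^4e^{n/(eM)}$, and the constant $1/e$ is optimal. For deterministic games with bounded rewards, we raise the lower bound on $\log B$ from $(n\log n)^{1/3}$ to $\sqrt n$, and reduce the upper bound from $\sqrt n\log n$ to $\sqrt n\log n/\sqrt{\log\log n}$. When $W\ge n$, our deterministic bounds differ by a factor $O(\sqrt{\log\log n})$.

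## 1. Introduction.

In a perfect-information stochastic game, policies that are optimal for a discount factor $\alpha>\alpha_{\sf Bw}$ stay optimal as $\alpha\to1$. Discounted games can be solved in time polynomial in their size and in $(1-\alpha)^{-1}$ [HMZ13]. The worst case $B(n,W,M)$ of $(1-\alpha_{\sf Bw})^{-1}$ therefore measures the cost of reaching Blackwell optimality by discounting.

Following [AM09, ACSS24, GGK25], the best bounds so far were obtained in [AGGK26, Theorems 4.6 and 4.8]:
$$(2W-1)M^{n-1}\le B(n,W,M)\le 1+4WM^{n-1}\binom{n+1}{\lfloor (n+1)/2\rfloor}.\tag{1}$$
For deterministic games ($M=1$) and fixed $W$, the same paper shows that $\log B=O(\sqrt n\log n)$, and that $\log B=\Omega((n\log n)^{1/3})$ for infinitely many $n$. It poses both gaps as open problems.

Our **main contributions** are the following.

1. **A smaller bound for all games.** We replace the binomial coefficient in (1) by $O(n^4e^{n/(eM)})$ (Theorem 3.1). The exponential base drops from $2M$ to $M+1/e+O(1/M)$.
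2. **Matching instances.** The exponent $n/(eM)$ is asymptotically exact for $\log n\le M=o(n/\log n)$ and $W\ge24M^3$ (Theorem 3.2). For each fixed $M$, an exponential factor is unavoidable when $W$ is large (Theorem 3.3).
3. **The exponent $1/2$ for deterministic games.** We improve both deterministic bounds and obtain $\log B=n^{1/2+o(1)}$ for fixed $W$ (Theorem 4.1). Along the way we prove new bounds on the multiplicity of an integer polynomial at $1$, and on the distance from its real roots to $1$.

**Outline.** Section 2 reduces the problem to roots of polynomials. Sections 3 and 4 treat stochastic and deterministic instances. Section 5 compares the results and methods with earlier work. Two proofs are deferred to the appendices.

## 2. Preliminaries.

The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide absolute constants unless stated otherwise. The height of a polynomial is the largest modulus of its coefficients. The Mahler measure of $a\prod(z-\beta_i)$ is $\mathsf M=|a|\prod\max(1,|\beta_i|)$.

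### 2.1 Games and thresholds.

We use the model of [AGGK26]. Each of the $n$ states belongs to player Min or to player Max. An action $a$ at state $i$ has an integer reward $r_i^a\in[-W,W]$ and a transition row $P_i^a$ with entries in $\frac1M\mathbb Z$. Policies are stationary and deterministic. A pair of policies with transition matrix $P$ and reward vector $r$ has value $v(\alpha)=\sum_{k\ge0}\alpha^{k+1}P^kr$.

A pair is *Blackwell optimal* if it is optimal for all $\alpha$ close to $1$. The threshold $\alpha_{\sf Bw}$ is the least $\alpha'\ge 0$ such that every pair optimal for some $\alpha\in(\alpha',1)$ is Blackwell optimal. The thresholds for $d$-sensitive optimality are defined in the same way. They all lie between the mean-payoff threshold and $\alpha_{\sf Bw}$.

### 2.2 Comparison functions.

Following [Ve69, AGGK26], the *comparison function* of an action $a$ at state $i$ against a pair of policies is
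$$C(\alpha)=r_i^a-r_i+(P_i^a-P_i)v(\alpha).$$
By Shapley's equation, the pair is optimal exactly when these functions are nonnegative at Min's states and nonpositive at Max's states. The next lemma is essentially contained in [AGGK26, Section 3].

**Lemma 2.1.**

(a) If $\alpha_{\sf Bw}>0$, some nonzero comparison function has a root in $[\alpha_{\sf Bw},1)$.

(b) For complex $|\alpha|<1$ we have $|C(\alpha)|\le 2W/(1-|\alpha|)$.

(c) The function $F(\alpha)=\det(I-\alpha P)\,C(\alpha)$ is an integer polynomial in $\alpha/M$ of degree at most $n$, and $F(1)=0$.

*Proof.* (a) On an interval $(\alpha',1)$ containing no such root, the set of optimal pairs is constant.

(b) The Taylor coefficients of $C$ are bounded by $2W$.

(c) The first claim is Cramer's rule. By (b), $C$ has at most a simple pole at $1$, so $F(1)=0$ if $1$ is a multiple eigenvalue of $P$. If it is a simple eigenvalue, the residue of $v$ at $1$ is a constant vector. This vector is annihilated by $P_i^a-P_i$, so $C$ has no pole at $1$ and again $F(1)=0$. ∎

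Our hard instances, like those of [AGGK26], have a single decision. At a state $s_0$, Min may *stay*, which is a loop with reward $0$, or *leave*. Let $C$ be the comparison function of leaving against the staying policy. Staying is optimal exactly when $C(\alpha)\ge0$. If $C\not\equiv0$, every root of $C$ in $(0,1)$ is at most $\alpha_{\sf Bw}$, because both policies are optimal there and only one is optimal near $1$.

Any integer polynomial of degree less than $n$ and height at most $W$ arises as $C$ with $M=1$: place its coefficients as rewards along a cycle through $s_0$ [AGGK26, Lemma 4.9].

## 3. Bounds for stochastic instances.

### 3.1 Main results.

**Theorem 3.1.** For all $n,W,M\ge1$,
$$B(n,W,M)\le 30\,n\min(M,n)^3\;WM^{n-1}e^{n/(eM)}.$$

**Theorem 3.2.** Let $n\to\infty$ with $\log n\le M=o(n)$ and $W\ge24M^3$. Then
$$B(n,W,M)\ge WM^{n-1}e^{(1-o(1))\,n/(eM)}.$$
The same lower bound holds for the mean-payoff threshold, and hence for every $d$-sensitive threshold.

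If moreover $M=o(n/\log n)$, the two theorems give
$$\log\frac{B(n,W,M)}{WM^{n-1}}\sim\frac n{eM}.$$
For $M\gtrsim n/\log n$, Theorem 3.1 and (1) give $B=WM^{n-1}n^{O(1)}$. The next result, proved in Appendix B, covers small $M$.

**Theorem 3.3.** Let $M\ge1$ and $n\ge6M+9$. For all sufficiently large $W$,
$$B(n,W,M)\ge\tfrac12WM^{n-1}e^{\lfloor (n-3)/(6M+6)\rfloor}.$$

### 3.2 An extremal measure.

We will average $\log|F|$ against a measure on the unit circle. Since the traces of the powers of $P$ are nonnegative, the factor $\det(I-\alpha P)$ costs nothing if this measure has nonnegative Fourier coefficients. We build the measure from the following function, constructed in Appendix A. We write $\widehat V(t)=\int V(y)e^{-ity}dy$.

**Lemma 3.4.** There is an even integrable function $V\ge0$, continuous away from $0$, and a convex function $\psi:[0,\infty)\to[0,1]$ with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$, such that
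$$\widehat V(t)=\pi\frac{1-\psi(t)}t\quad(t>0),\qquad \widehat V(0)=2\pi,\qquad\lim_{y\to0^+}\big(V(y)+\log y\big)=1.$$

**Proposition 3.5.** For every real $s\ge e$ there is a probability measure $\nu$ on the unit circle with nonnegative Fourier coefficients $a_k$ whose potential $U(\beta)=\int\log|\omega-\beta|\,d\nu(\omega)$ satisfies:

(a) $U(\beta)\ge\log|1-\beta|-1/s$ for $\beta\in\mathbb C$;

(b) $U(\beta)\ge1-\log s-1/s$ for $\beta\in[0,1]$;

(c) $\left|\int\log|e^{-\tau}\omega-\beta|\,d\nu(\omega)-U(\beta)\right|\le s\tau$ for $\beta\in\mathbb C$ and $\tau\ge0$.

*Proof.* Put $a_k=\psi(|k|/s)$. By convexity, $\sum a_ke^{ik\theta}$ is a convex combination of Fejér kernels, so it is the density of a probability measure $\nu$. For $|\beta|\le1$ we have $U(\beta)=-\sum_{k\ge1}a_k\operatorname{Re}(\beta^k)/k$.

The periodic function $\sum_{j\in\mathbb Z}V(s\theta+2\pi sj)$ has mean $1/s$, and its other Fourier coefficients are $(1-a_k)/(2|k|)$. It therefore equals $U(e^{i\theta})+1/s-\log|1-e^{i\theta}|$ almost everywhere. Hence
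$$U(e^{i\theta})+1/s-\log|1-e^{i\theta}|\ge V(s\theta)\ge0\qquad(0<|\theta|\le\pi).$$
The function $U(\beta)+1/s-\log|1-\beta|$ is harmonic off the circle, including at infinity, so the minimum principle gives (a). Letting $\theta\to0$ gives (b) at $\beta=1$, and $U$ is nonincreasing on $[0,1]$.

The integral in (c) is continuous in $\tau$. For $e^{-\tau}\ne|\beta|$, expanding its $\tau$-derivative as a geometric series bounds that derivative in modulus by $\sum_{k\ge0}a_k\le1+s/2\le s$. ∎

### 3.3 Proof of Theorem 3.1.

Let $F\ne0$ be as in Lemma 2.1, with a root $\alpha_0\in(0,1)$. Write
$$F(\alpha)=(1-\alpha)^j(\alpha-\alpha_0)G(\alpha),\qquad j\ge1,\quad G(1)\ne0.$$
The polynomial $1-My$ is primitive. By Gauss's lemma, $(\alpha-\alpha_0)G(\alpha)$ is an integer polynomial in $y=\alpha/M$ of degree at most $n-j$. Thus
$$(1-\alpha_0)|G(1)|\ge M^{j-n}.\tag{2}$$

Let $M'=\min(M,n)$ and $s=eM'$. Apply Proposition 3.5(a) to the roots of $G$, and (b) to the other $j+1$ roots of $F$. This gives
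$$\int\log|F|\,d\nu\ge\log|G(1)|-(j+1)\log M'-n/s.\tag{3}$$

Now let $\varrho=e^{-1/(ns)}$, so that $1-\varrho\ge1/(ns+1)$. We have
$$\int\log|\det(I-\varrho\omega P)|\,d\nu(\omega)=-\sum_{k\ge1}\frac{a_k\varrho^k\operatorname{tr}P^k}k\le0.$$
Proposition 3.5(c), applied to each root of $F$, and Lemma 2.1(b) then yield
$$\int\log|F|\,d\nu\le1+\int\log|F(\varrho\omega)|\,d\nu(\omega)\le1+\log\big(2W(ns+1)\big).\tag{4}$$

Combining (2), (3) and (4),
$$(1-\alpha_0)^{-1}\le2e(ns+1)\,W\,M^{n-j}M'^{\,j+1}e^{n/s}.$$
Here $M^{n-j}M'^{\,j+1}\le M^{n-1}M'^2$, $ns+1\le(e+1)nM'$, and $n/s\le n/(eM)+1/e$. Since $2e(e+1)e^{1/e}<30$, Lemma 2.1(a) completes the proof. ∎

### 3.4 Proof of Theorem 3.2.

We build about $n/(eM)$ recurrent classes of size about $eM$, whose gains have large and pairwise coprime denominators. Throughout, $n$ is large. Choose a prime $b\sim eM$ and set
$$a=b-1,\qquad K=\lceil3\log n/\log M\rceil=o(M),\qquad l=b+K.$$
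Then $M+1<b<l\le3M$.

**Step 1: one class.** Take states $0,\dots,l-1$, digits $c_a,\dots,c_{l-2}\in\{0,\dots,M-1\}$, and the following transitions.

- From $k<a$, go to $k+1$ with probability $1-1/M$. Otherwise go to $k+2$, or to $0$ if $k=a-1$.
- From $a\le k\le l-2$, go to $k+1$ with probability $1/M$, to $l-1$ with an additional probability $c_k/M$, and to $0$ otherwise.
- From $l-1$, go to $0$.

Let $y_k$ be the probability that an excursion from $0$ visits $k$, and put $Y_k=M^ky_k$. A state $k\le a$ is missed only by a skip from $k-1$, so $y_0=1$ and $y_k=1-y_{k-1}/M$ for $1\le k\le a$. It follows that $Y_0,\dots,Y_a$ are integers coprime to $M$, and that
$$Y_a=\dots=Y_{l-2}=\frac{M^b+1}{M+1},\qquad Y_{l-1}=(1+X)Y_a.$$
Here $X=\sum c_kM^{l-2-k}$ can be any integer in $[0,M^K)$.

With rewards $r_k$, the gain of the class is $\frac1q\sum r_kM^{l-1-k}Y_k$, where
$$q=M^{l-1}\sum_k y_k=q_0+XY_a,\qquad b(1-1/M)M^{l-1}\le q\le lM^{l-1},\tag{5}$$
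and $q_0$ does not depend on $X$.

Summing the recurrence gives $(M+1)\sum_{k<a}y_k=M(b-y_a)$. Hence $(M+1)q_0\equiv bM^l\pmod{Y_a}$. Fermat's little theorem gives $Y_a\equiv1\pmod b$, so $\gcd(q_0,Y_a)=1$.

**Step 2: coprime denominators.** Let
$$m=\left\lfloor\frac{n-1-\lceil\log_2n\rceil}{l+1}\right\rfloor\sim\frac n{eM}.$$
Iwaniec [Iw78] proved that, for an absolute constant $A$ and $\omega\ge2$, any $A(\omega\log\omega)^2$ consecutive integers contain one that is coprime to a given integer with at most $\omega$ prime factors. Since $\gcd(q_0,Y_a)=1$, the same holds for consecutive terms of $q_0+XY_a$.

We have $M^K\ge n^3$, and a product of $M$ and at most $m$ values of $q$ has $O(n\log n)$ prime factors. We can therefore choose $m$ classes, one after another, so that $M,q_1,\dots,q_m$ are pairwise coprime. Put $Q=q_1\cdots q_m$.

**Step 3: rewards.** The Chinese remainder theorem gives $0\le x_i<q_i$ with $\sum x_i/q_i\equiv-1/Q\pmod 1$. Subtracting $q_i$ from some of the $x_i$, we obtain
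$$\sum_i x_i/q_i=-1/Q,\qquad|x_i|\le q_i.$$

In class $i$, every $Y_k$ is coprime to $M$, including $Y_{l-1}\equiv q_i\pmod M$. So we can successively choose $r_{l-1},\dots,r_1\in\{0,\dots,M-1\}$ such that $M^{l-1}$ divides $x_i-\sum_{k\ge1}r_kM^{l-1-k}Y_k$. Let $r_0$ be the quotient. Then $|r_0|\le Ml\le W$ by (5), and the gain is $g_i=x_i/q_i$.

An excursion has at most $l$ steps, and the expected sum of $r-g_i$ along it is zero. By Wald's identity, every expected partial sum of $r-g_i$ from state $0$ is at most $l(Ml+1)\le W/2$ in modulus. By Abel summation, the value of state $0$ is
$$\alpha\Big(\frac{g_i}{1-\alpha}+E_i(\alpha)\Big),\qquad|E_i|\le W/2.$$

**Step 4: assembly.** Attach the states $0$ of the $m$ classes as the leaves of a tree of depth $D\ge\lceil\log_2n\rceil$. The tree has $\lceil m/M^i\rceil$ nodes at height $i$, each with at most $M$ children. An internal node has reward $0$, moves to each child with probability $1/M$, and otherwise moves to the decision state $s_0$. Leaving $s_0$ has reward $W$ and leads to the root.

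There are at most $D+m/(M-1)$ internal nodes. For the least allowed $D$ the instance has at most $n$ states, and each further level adds one state. Choose $D$ so that there are exactly $n$ states. Then $D+ml\ge n-1-m/(M-1)$, and (5) gives
$$M^DQ\ge M^{n-1}\Big(M^{-1/(M-1)}\frac{b(M-1)}{M^2}\Big)^m=M^{n-1}(e-o(1))^m.$$

Since $m\le M^D$, the comparison function satisfies
$$C(\alpha)\ge\frac W2-\frac{\alpha^{D+1}}{M^DQ(1-\alpha)}.$$
Staying is thus optimal at $1-\alpha=2/(WM^DQ)$. It is not mean-payoff optimal, because leaving has gain $-1/(mQ)<0$. As $m\to\infty$, the factor $2$ is absorbed in the error term. ∎

## 4. Bounds for deterministic instances.

### 4.1 Main results.

Write $\ell(x)=\log x/\log\log x$, and let $x_0$ be a sufficiently large absolute constant.

**Theorem 4.1.** Let $h=\log(16nW)$ and suppose that $x=n/h\ge x_0$. Then
$$\sqrt{n\log(2W)}\ \lesssim\ \log B(n,W,1)\ \lesssim\ \sqrt{nh\,\ell(x)}.$$
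If $W\ge n$, then also
$$\log B(n,W,1)\gtrsim\sqrt{\frac{nh\,\ell(x)}{\log\log x}}.$$

When $x<x_0$, (1) already gives $\log B=\log W+O(n)$, which is $O(h)$. Theorem 4.1 rests on two results about polynomials. In both, $h\ge1$ is a free parameter and $x=n/h\ge x_0$.

**Theorem 4.2.** Let $F\ne0$ be an integer polynomial of degree at most $n$ whose coefficients have absolute sum at most $e^h$. Its multiplicity at $1$ is $O\big(\sqrt{nh\log x}\,/\,\ell(x)\big)$.

**Theorem 4.3.** Suppose $h\ge\log n$. If the minimal polynomial of $\alpha\in(0,1)$ over $\mathbb Z$ has degree at most $n$ and Mahler measure at most $e^h$, then $\log\frac1{1-\alpha}\lesssim\sqrt{nh\,\ell(x)}$.

### 4.2 From multiplicities to real roots.

An *upper* bound on multiplicities at $1$ forces the existence of real roots close to $1$.

**Lemma 4.4.** Let $\mu$ be the largest multiplicity at $1$ of a nonzero integer polynomial of degree less than $N$ and height at most $W$. Suppose $b=(W+1)^{N/(\mu+1)}\ge5$. Then some nonzero integer polynomial of degree less than $3N$ and height at most $W$ has a root in $[1-\frac2{b-1},1)$.

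*Proof.* Consider the $(W+1)^N$ polynomials of degree less than $N$ with coefficients in $\{0,\dots,W\}$. They are distinguished by their Taylor coefficients of orders $0,\dots,\mu$ at $1$. The tree of initial segments of these coefficient sequences has depth $\mu+1$, so some node has at least $b$ children. We obtain at least $b$ polynomials whose pairwise differences all vanish at $1$ to exactly the same order.

Define $\alpha_0\in[1-\frac2{b-1},1)$ by $\alpha_0^N=1-\frac2{b-1}$, and sort these polynomials by their value at $\alpha_0$. Let $A_1$ be the last minus the first. Some difference $A$ of consecutive polynomials satisfies $0\le A(\alpha_0)\le A_1(\alpha_0)/(b-1)$. Put
$$G(z)=A(z)-z^N(1-z^N)A_1(z).$$
Then $G$ has degree less than $3N$ and height at most $W$. Also $G(\alpha_0)\le0$, because $\alpha_0^N(1-\alpha_0^N)\ge1/(b-1)$.

The second term of $G$ vanishes at $1$ to higher order than $A$. So $A$ and $G$ have the same nonzero sign just to the left of $1$. If this sign is negative, $A$ has a root in $[\alpha_0,1)$. If it is positive, $G$ has one. ∎

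### 4.3 A network of cyclotomic polynomials.

Let $\Phi_m$, $\varphi$ and $\Lambda$ denote the cyclotomic polynomials, Euler's function and von Mangoldt's function. Fix a large integer $K$. For distinct $m,m'\le K$, put
$$w_m=\frac{\varphi(m)}{m^2},\qquad\delta_m=\frac{\log|\operatorname{disc}\Phi_m|}{m^2},\qquad\gamma_{mm'}=\frac{\log|\operatorname{Res}(\Phi_m,\Phi_{m'})|}{mm'},$$
and put $\gamma_{mm}=0$. The classical formulas for these discriminants and resultants (see [Ap70]) read
$$\delta_m=w_m\Big(\log m-\sum_{p\mid m}\frac{\log p}{p-1}\Big),\qquad\gamma_{m,md}=w_m\frac{\Lambda(d)}d,$$
and $\gamma_{mm'}=0$ if neither index divides the other.

The sum of $\gamma_{mm'}$ over the divisors $m'$ of $m$ is $w_m\big(\log m+\sum_{p\mid m}\frac{\log p}{p-1}\big)$. By Mertens' theorem, the sum over the multiples is $w_m(\log(K/m)+O(1))$. Therefore
$$\delta_m+\sum_{m'\le K}\gamma_{mm'}=w_m\big(\log(Km)+O(1)\big).\tag{6}$$

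For $f:\{1,\dots,K\}\to\mathbb R$, define the energy
$$\mathcal E(f)=\sum_{m<m'}\gamma_{mm'}\big(f(m)-f(m')\big)^2.$$

**Lemma 4.5.** Consider functions $f:\{1,\dots,K\}\to[0,1]$ with $f(1)=1$.

(a) Some such $f$ satisfies $\mathcal E(f)+\sum w_mf(m)\lesssim\ell(K)$.

(b) Every such $f$ satisfies $\mathcal E(f)+\sum w_mf(m)\gtrsim\ell(K)$.

*Proof.* Let $p(m)$ be the least prime factor of $m$, with $p(1)=K$. By Mertens' theorem,
$$\sum_{m\le K,\ p(m)\ge y}\frac1m\lesssim\frac{\log K}{\log y}\qquad(y\ge2).\tag{7}$$

(a) Put $t(m)=\log_2\log_2p(m)$, $T=t(1)$ and $f=t/T$. Integrating (7) gives
$$\sum_m\frac{(t(m)-u)_+^i}m\lesssim2^{-u}\log K\qquad(u\ge0,\ i=1,2).$$
The case $u=0$, $i=1$ gives $\sum w_mf(m)\lesssim(\log K)/T$. Since $t(mp^k)=\min(t(m),t(p))$, we also get
$$\mathcal E(f)\le\frac1{T^2}\sum_{p^k\le K}\frac{\log p}{p^k}\sum_m\frac{(t(m)-t(p))_+^2}m\lesssim\frac{\log K}{T^2}\sum_{p^k\le K}\frac1{p^k}\lesssim\frac{\log K}T.$$

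(b) Join each $m$ to $1$ by repeatedly dividing by the least prime factor. An edge $(m'p,m')$ of such a path has $p\le p(m')$. It is used only by integers $m=m'pd$ with all prime factors of $d$ at most $p$. These integers have total weight
$$\sum w_m\le\frac{w_{m'}}p\sum_d\frac1d\lesssim w_{m'}\frac{\log p}p=\gamma_{m',m'p}.$$
By (7), the sum of $\gamma_{m',m'p}$ over all these edges is $O\big(\sum_{p\le K}(\log K)/p\big)=O(\log K\log\log K)$. Telescoping along the paths and applying Cauchy–Schwarz gives
$$\sum_m w_m(1-f(m))\lesssim\sqrt{\mathcal E(f)\log K\log\log K}.$$
Since $\sum w_m\gtrsim\log K$, either $\sum w_mf(m)\gtrsim\log K$ or $\mathcal E(f)\gtrsim\ell(K)$. ∎

### 4.4 Proof of Theorem 4.2.

Let $\mu_m$ be the multiplicity of $\Phi_m$ in $F$. Put $f(m)=m\mu_m$ and $L=\mu_1$, which we may assume positive. Take
$$K=\lceil\sqrt{x\log x}\,\rceil,\qquad S=hK+\frac{n\log K}K\lesssim\sqrt{nh\log x}.$$

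Let $\zeta$ be a primitive $m$-th root of unity, with $m\le K$. Cauchy's estimate on the circle of radius $1/(Km)$ about $\zeta$ gives
$$|F^{(\mu_m)}(\zeta)|/\mu_m!\le(Km)^{\mu_m}e^{\sigma_m},\qquad\sigma_m=h+\frac n{Km}.$$
The product of the left-hand sides over all such $\zeta$ is a nonzero integer multiple of
$$|\operatorname{disc}\Phi_m|^{\mu_m}\prod_{m'\le K,\ m'\ne m}|\operatorname{Res}(\Phi_m,\Phi_{m'})|^{\mu_{m'}}.$$
Taking logarithms and dividing by $m$, we find
$$\delta_mf(m)+\sum_{m'}\gamma_{mm'}f(m')\le w_mf(m)\log(Km)+\sigma_m.\tag{8}$$
We use this inequality twice.

First, multiply (8) by $m$, keep only the divisors $m'$ of $m$ on the left, and sum over $m$. Since $\sum mw_mf(m)=\sum\varphi(m)\mu_m\le n$, we obtain
$$\sum_{m'}m'w_{m'}f(m')\sum_{d\le K/m'}\Lambda(d)\le2n\log K+hK^2+n.$$
By Chebyshev's bound, the inner sum is $\gtrsim K/m'$ for $m'\le K/2$. Also $\sum_{m>K/2}w_mf(m)\le2n/K$. Hence
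$$\sum_m w_mf(m)\lesssim S.\tag{9}$$

Second, (6) and (8) give
$$\sum_{m'}\gamma_{mm'}\big(f(m')-f(m)\big)\le O(w_mf(m))+\sigma_m.$$
Let $g=\min(f/L,1)$. Wherever $g(m)<1$, the same inequality holds with $Lg$ in place of $f$ on the left. Multiply it by $1-g(m)$ and sum over $m$. The left-hand side becomes $L\,\mathcal E(g)$, and the right-hand side is $O(S)$ by (9).

Thus $\mathcal E(g)+\sum w_mg(m)\lesssim S/L$. Lemma 4.5(b) gives $L\lesssim S/\ell(K)$, and $\ell(K)\gtrsim\ell(x)$. ∎

### 4.5 Proof of Theorem 4.3.

Let $K=\lceil\sqrt{x\ell(x)}\,\rceil$ and $L=\lfloor n/K\rfloor\ge1$. With $f$ from Lemma 4.5(a), define
$$\mu_m=\lfloor Lf(m)/m\rfloor,\qquad g(m)=m\mu_m,\qquad Q=\prod_{m\le K}\Phi_m^{\mu_m}.$$
Then $\mu_1=L$ and $q:=\deg Q\le LK\le n$.

Since $0\le Lf(m)-g(m)\le m$, (6) gives $\mathcal E(Lf-g)\lesssim K^2\log K$. This is $O(nh)$ because $h\ge\log n$. Therefore
$$\mathcal E(g)+L\sum_m w_mg(m)\lesssim L^2\ell(K)+nh.\tag{10}$$

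Let $a\prod_{i=1}^d(z-\alpha_i)$ be the minimal polynomial of $\alpha=\alpha_1$, and put $N=q+d-1\le2n$. Form the $N\times N$ determinant $\Delta$ with the following rows, indexed by $0\le k<N$:

- $(\alpha_i^k)_k$ for $2\le i\le d$;
- $\big(\binom kj\zeta^{k-j}\big)_k$ for each $m\le K$, each primitive $m$-th root of unity $\zeta$, and $0\le j<\mu_m$.

The confluent Vandermonde formula gives
$$|\Delta|=\prod_{2\le i<j}|\alpha_i-\alpha_j|\;\prod_{i\ge2}|Q(\alpha_i)|\;e^{\Sigma},\qquad\Sigma=\tfrac12\sum_m\delta_mg(m)^2+\sum_{m<m'}\gamma_{mm'}g(m)g(m').$$

*Lower bound.* The discriminant of the minimal polynomial and its resultant with $Q$ are nonzero integers. Hence
$$|a|^{d-1}\prod_{1\le i<j}|\alpha_i-\alpha_j|\ge1,\qquad|a|^q\prod_{i\ge1}|Q(\alpha_i)|\ge1.$$
The factors involving $\alpha_1$ satisfy $\prod_{j\ge2}|\alpha-\alpha_j|\le2^de^h$ and $|Q(\alpha)|\le2^q(1-\alpha)^L$. So
$$\log\big(|a|^N|\Delta|\big)\ge L\log\tfrac1{1-\alpha}+\Sigma-O(n+h).$$

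*Upper bound.* A row of the first kind has norm at most $\sqrt N\max(1,|\alpha_i|)^N$. A row of the second kind has norm at most $\sqrt N\,N^j/j!\le\sqrt N\,(Km)^je^{N/(Km)}$. Since $N/K\le4L$, Hadamard's inequality gives
$$\log\big(|a|^N|\Delta|\big)\le O(nh)+\tfrac12\sum_m w_mg(m)^2\log(Km)+4L\sum_m w_mg(m).$$

By (6),
$$\tfrac12\sum_m w_mg(m)^2\log(Km)-\Sigma=\tfrac12\mathcal E(g)+O\Big(\sum_m w_mg(m)^2\Big).$$
Comparing the two bounds and using $g\le L$ and (10), we conclude that
$$\log\frac1{1-\alpha}\lesssim L\,\ell(K)+\frac{nh}L\lesssim\sqrt{nh\,\ell(x)}.\qquad∎$$

### 4.6 Proof of Theorem 4.1.

For the upper bound, let $F\ne0$ be as in Lemma 2.1 with $M=1$, and let $\varrho=n/(n+1)$. The polynomial $\det(I-\varrho zP)$ has constant term $1$ and no zeros in the closed unit disc, so its Mahler measure is $1$. Jensen's formula and Lemma 2.1(b) give
$$\mathsf M(F)\le\varrho^{-n}\,\mathsf M\big(F(\varrho z)\big)\le2e(n+1)W\le e^h.$$
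The minimal polynomial of any root of $F$ divides $F$, so Theorem 4.3 and Lemma 2.1(a) apply.

For the lower bounds, use Lemma 4.4 with $N=\lfloor n/3\rfloor$, and realize the resulting polynomial as in Section 2.2. This gives
$$\log B(n,W,1)\gtrsim\frac{n\log(W+1)}{\mu+1},$$
provided the right-hand side is large, as it will be in both cases below.

By [BEK99], a polynomial of degree at most $n$, with coefficients of modulus at most $1$ and constant term $c_0\ne0$, has multiplicity $O(\sqrt{n(1-\log|c_0|)})$ at $1$. Dividing by $W$ and by a power of $z$, we get $\mu\lesssim\sqrt{n\log(2W)}$. This proves the first lower bound.

If $W\ge n$, then $\log(W+1)\gtrsim h$, and Theorem 4.2 gives $\mu+1\lesssim\sqrt{nh\log x}/\ell(x)$. This proves the second. ∎

## 5. Discussion.

**Comparison with prior work on thresholds.** Table 1 summarizes three regimes. Its last two rows omit constant factors.

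*Table 1. Previous and new bounds.*

| Regime | Quantity | Lower, [AGGK26] | Lower, here | Upper, here | Upper, [AGGK26] |
|---|---|---|---|---|---|
| $\log n\le M=o(\frac n{\log n})$, $W\ge24M^3$ | $\log\frac B{WM^{n-1}}$ | $\Omega(1)$ | $\frac{(1-o(1))n}{eM}$ | $\frac{(1+o(1))n}{eM}$ | $\sim n\log2$ |
| $M=1$, $W$ fixed | $\log B$ | $(n\log n)^{1/3}$ | $\sqrt n$ | $\frac{\sqrt n\log n}{\sqrt{\log\log n}}$ | $\sqrt n\log n$ |
| $M=1$, $W=n$ | $\log B$ | $(n\log n)^{1/3}$ | $\frac{\sqrt n\log n}{\log\log n}$ | $\frac{\sqrt n\log n}{\sqrt{\log\log n}}$ | $\sqrt n\log n$ |

The coefficient bounds of [AGGK26] are essentially tight, and that paper notes that further progress must use more structure. Theorem 3.1 uses two such facts: integrality in $\alpha/M$, and the nonnegativity of $\operatorname{tr}P^k$. The function in Lemma 3.4 is a variant of the Beurling–Selberg majorants of the logarithm studied by Carneiro and Vaaler [CV10]. Here the majorant must also be the potential of a positive measure with nonnegative Fourier coefficients.

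Exponentially small mean-payoff thresholds in multichain instances appear in [BEGM13]. Skomra [Sk21] proved the optimal bound $lM^{l-1}$ for the denominator of the stationary distribution of a class of size $l$. The classes in Theorem 3.2 asymptotically attain it.

**Comparison with prior work on polynomials.** The exponent $1/3$ in [AGGK26] comes from Borwein and Pinner [BP97]. Lemma 4.4 keeps their idea of combining polynomials whose orders at $1$ differ by one, but finds these polynomials by counting. For algebraic numbers ranked by Mahler measure, rather than real roots of polynomials of bounded height, the exponent $1/2$ was already known to be right up to logarithmic factors [Am96, Du98].

The proof of Theorem 4.3 uses interpolation determinants, as do Mignotte and Waldschmidt [MW94]. Their bound, with the constant refined in [Du95], has order $\sqrt{nh\log n}$. Theorem 4.3 gains an unbounded factor when $h\ge\log n$ and $n/h\to\infty$.

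The multiplicity bounds known to us have order $\sqrt{nh}$ in the setting of Theorem 4.2; see [BV87, Am95, BEK99]. These remain stronger for very small heights. Prescribed and forced vanishing at roots of unity are studied in [BV87, Am95, BM00]. The weights $\gamma_{mm'}$ are closely related to the von Mangoldt chain of [ABL+26], which was introduced for problems on primitive sets.

**Future work.** Three gaps remain.

- For fixed $M$ and large $W$, the exponential rate of $B/(WM^{n-1})$ is only located between $1/(6M+6)$ and $1/(eM)$.
- For fixed $M\ge2$ and fixed $W$, we do not improve the lower bound in (1).
- For deterministic games, the bounds on $\log B$ differ by a factor $\sqrt{\log\log x}$ when $W\ge n$, and by almost $\log n$ when $W$ is fixed.

## 6. Conclusion.

The factor missing from $WM^{n-1}$ in the worst-case Blackwell threshold is at most $e^{n/(eM)}$ up to a polynomial in $n$, and this exponent is attained over a wide range of parameters. For deterministic games with bounded rewards, the worst case is $\exp(n^{1/2+o(1)})$.

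## References

[ABL+26] B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price, J. I. Shah, Q. Tang, T. Tao. Primitive sets and von Mangoldt chains: Erdős Problem #1196 and beyond. arXiv:2605.00301.

[ACSS24] A. Asadi, K. Chatterjee, R. Saona, J. Svoboda. Deterministic sub-exponential algorithm for discounted-sum games with unary weights. LICS 2024.

[AGGK26] X. Allamigeon, S. Gaubert, J. Grand-Clément, R. Katz. Sharper bounds on the thresholds for sensitive and Blackwell optimality. arXiv:2610.10295.

[AM09] D. Andersson, P. B. Miltersen. The complexity of solving stochastic games on graphs. ISAAC 2009.

[Am95] F. Amoroso. Polynomials with prescribed vanishing at roots of unity. Boll. Un. Mat. Ital. B 9 (1995).

[Am96] F. Amoroso. Algebraic numbers close to 1 and variants of Mahler's measure. J. Number Theory 60 (1996).

[Ap70] T. M. Apostol. Resultants of cyclotomic polynomials. Proc. Amer. Math. Soc. 24 (1970).

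[BEGM13] E. Boros, K. Elbassioni, V. Gurvich, K. Makino. On discounted approximations of undiscounted stochastic games and Markov decision processes with limited randomness. Oper. Res. Lett. 41 (2013).

[BEK99] P. Borwein, T. Erdélyi, G. Kós. Littlewood-type problems on [0,1]. Proc. London Math. Soc. 79 (1999).

[BM00] P. Borwein, M. J. Mossinghoff. Polynomials with height 1 and prescribed vanishing at 1. Experiment. Math. 9 (2000).

[BP97] P. Borwein, C. Pinner. Polynomials with {0,+1,−1} coefficients and a root close to a given point. Canad. J. Math. 49 (1997).

[BV87] E. Bombieri, J. D. Vaaler. Polynomials with low height and prescribed vanishing. Progr. Math. 70 (1987).

[CV10] E. Carneiro, J. D. Vaaler. Some extremal functions in Fourier analysis, II. Trans. Amer. Math. Soc. 362 (2010).

[Du95] A. Dubickas. On algebraic numbers of small measure. Lithuanian Math. J. 35 (1995).

[Du98] A. Dubickas. On algebraic numbers close to 1. Bull. Austral. Math. Soc. 58 (1998).

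[GGK25] S. Gaubert, J. Grand-Clément, R. Katz. Thresholds for sensitive optimality and Blackwell optimality in stochastic games. NeurIPS 2025.

[HMZ13] T. D. Hansen, P. B. Miltersen, U. Zwick. Strategy iteration is strongly polynomial for 2-player turn-based stochastic games with a constant discount factor. J. ACM 60 (2013).

[Iw78] H. Iwaniec. On the problem of Jacobsthal. Demonstratio Math. 11 (1978).

[MW94] M. Mignotte, M. Waldschmidt. On algebraic numbers of small height: linear forms in one logarithm. J. Number Theory 47 (1994).

[Sk21] M. Skomra. Optimal bounds for bit-sizes of stationary distributions in finite Markov chains. arXiv:2109.04976.

[Ve69] A. F. Veinott. Discrete dynamic programming with sensitive discount optimality criteria. Ann. Math. Statist. 40 (1969).

## Appendix A. Proof of Lemma 3.4.

Define
$$V(y)=\int_0^\infty\lambda\,(2-2\cos y)\Big(\frac1{y^2}-\frac1{y^2+\lambda^2}\Big)\frac{d\lambda}{4\sinh^2(\lambda/2)}\ \ge0.$$

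**Fourier transform.** Let $t\ge0$ and $u=(1-t)_+$. The transforms of $(2-2\cos y)/y^2$ and $1/(y^2+\lambda^2)$ are $2\pi u$ and $\pi e^{-\lambda t}/\lambda$. The transform in $y$ of the integrand is therefore
$$\pi\Big(e^{-\lambda t}-\frac{2\sinh(\lambda u)-2\lambda u}{4\sinh^2(\lambda/2)}\Big).$$
At $t=0$ this is integrable in $\lambda$, so $V$ is integrable.

For $t>0$, expand $1/(4\sinh^2(\lambda/2))=\sum_{m\ge1}me^{-m\lambda}$ and integrate term by term. This gives $\widehat V(t)=\pi(1-\psi(t))/t$, where
$$\psi(t)=\frac{2u^3}{1+u}+(1-u)g(u),\qquad g(u)=\sum_{m\ge2}\Big(\frac m{m-u}-\frac m{m+u}-\frac{2u}m\Big).$$
The power series of $g$ has nonnegative coefficients and starts at $u^3$. Telescoping gives $g(1)=1/2$ and $g'(1)=7/4$. Hence $\psi(0)=1$, $\psi'(0)=-2$, and $\widehat V(0)=2\pi$ by continuity.

**Convexity.** For $0\le u\le1$,
$$\frac{d^2\psi}{du^2}=4-\frac4{(1+u)^3}-2g'(u)+(1-u)g''(u).$$
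Concavity gives $4-4(1+u)^{-3}\ge\frac72u$, and convexity of $g'$ gives $2g'(u)\le\frac72u$. So the second derivative is nonnegative. Since $\psi$ and its derivative vanish at $u=0$, the function $\psi$ is convex on $[0,\infty)$ and takes values in $[0,1]$.

**The limit.** With $\kappa(\lambda)=\lambda^2/(4\sinh^2(\lambda/2))=1+O(\lambda^2)$, we have, as $y\to0^+$,
$$V(y)=\frac{2-2\cos y}{y^2}\int_0^\infty\frac{\lambda\,\kappa(\lambda)}{y^2+\lambda^2}\,d\lambda=\int_y^\infty\frac{\kappa(\lambda)}\lambda\,d\lambda+o(1).$$
A primitive of $\kappa(\lambda)/\lambda$ is $\log\sinh\frac\lambda2-\frac\lambda2\coth\frac\lambda2$. The last integral is thus $1-\log y+o(1)$. ∎

## Appendix B. Proof of Theorem 3.3.

Put $N=n-2$, $l=6M+5$ and $J=\lfloor(n-3)/(l+1)\rfloor\ge1$. Leaving $s_0$ has reward $0$ and leads to the first of the states $0,\dots,N$. State $k$ has reward $r_k$, and moves to $k+1$ with probability $1-1/M$ and to $k+2$ with probability $1/M$. Indices above $N$ stand for $s_0$.

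With $z=M/\alpha$, the comparison function is $C=\alpha\sum r_ky_k$, where
$$y_{-1}=0,\qquad y_0=1,\qquad zy_k=(M-1)y_{k-1}+y_{k-2}.$$

**A small leading coefficient.** The integer polynomials $z^Ny_k$ generate the additive group $\mathbb Z[z]/(z-M)^J$. It suffices to check this modulo each prime $p$.

- If $p\nmid M-1$, then $y_k$ has degree exactly $k$ in $1/z$ modulo $p$. So the $z^Ny_k$ span all polynomials of degree at most $N$.
- If $p\mid M-1$, then $y_{2k}\equiv z^{-k}$. We obtain at least $J$ consecutive powers of $z$, which is a unit modulo $(p,(z-M)^J)$.

Hence some integer vector $r^0$ satisfies
$$z^N\sum_k r_k^0y_k=(z-M)^{J-1}+O\big((z-M)^J\big).$$
In this appendix, implied constants may depend on $n$ and $M$.

**A large leading coefficient.** We have $y_k=(\lambda_+^{k+1}-\lambda_-^{k+1})/(\lambda_+-\lambda_-)$, where $\lambda_\pm$ solve $z\lambda^2=(M-1)\lambda+1$. At $z=M$,
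$$\lambda_+=1,\qquad\lambda_-=-1/M,\qquad d\lambda_+/dz=-1/(M+1).$$
Let $\sum R_k\lambda^k=(1-\lambda^l)^J(1+M\lambda)^{J+1}$. This polynomial has degree at most $N$ and height at most $H=2^J(M+1)^{J+1}$. Substitution gives
$$z^N\sum_kR_ky_k=M^{n-1}l^J(z-M)^J+O\big((z-M)^{J+1}\big).$$

**The instance.** Take $r=r^0-tR$ with $t=\lfloor(W-\|r^0\|_\infty)/H\rfloor$, so that $\|r\|_\infty\le W$. As $W\to\infty$, the function $C$ has a root with $z-M\sim1/(tM^{n-1}l^J)$. At this root,
$$(1-\alpha)^{-1}\sim WM^{n-1}\,\frac M{M+1}\Big(\frac l{2M+2}\Big)^J.$$
The theorem follows from $M/(M+1)\ge1/2$ and $l/(2M+2)\ge11/4>e$. ∎
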